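\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper,body={15cm,23cm}]{geometry}
\usepackage{lmodern,mathtools,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assu}{Assumption}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
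\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tw}[1]{\breve{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Mordell-Weil groups as Galois modules\\ in almost all dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix an elliptic curve $E$ over a number field $k$, a quadratic extension $F/k$ and an odd prime $p$ such that the Galois image on $E[p]$ contains $\SL_2(\FF_p)$. Assuming that Tate-Shafarevich groups are finite, we find the distribution of the $\ZZ_p[D_p]$-module $E(K)\otimes\ZZ_p$ as $K$ runs through the $D_p$-extensions of $k$ containing $F$, ordered by discriminant. For one parity, ranks over $k$ and local data determine the module almost always. For the other they do not: two modules occur, with densities given by a theta series.
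\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $k$, let $F/k$ be a quadratic extension and let $p$ be an odd prime. By a \emph{dihedral extension} we mean a Galois extension $K/k$ which contains $F$ and whose group $G$ is dihedral of order $2p$. We are interested in the $\ZZ_p[G]$-module $M_K=E(K)\otimes\ZZ_p$.

There are six indecomposable $\ZZ_p[G]$-lattices: the trivial lattice $\ZZ_p$, the permutation lattice $B$ of rank $p$, the kernel $A$ of $B\to\ZZ_p$, and their twists $\tw\ZZ_p$, $\tw B$, $\tw A$ by the character of $F/k$. Let $\tw E$ be the twist of $E$ by this character, let $r$ and $\tw r$ be the ranks of $E(k)$ and $\tw E(k)$, and put $M_0=\ZZ_p^r\oplus\tw\ZZ_p^{\tw r}$. Following~\cite{VW}, we work under the hypothesis that \textbf{the $p$-primary parts of the Tate-Shafarevich groups of $E$ are finite} (Assumption~\ref{sha_assu}).

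Vavasour and Wuthrich~\cite[Theorem~1]{VW} prove that $r$, $\tw r$ and local information determine $M_K$ under four hypotheses: $K/F$ is unramified, the Tate-Shafarevich groups of $E$ and $\tw E$ over $k$ have no $p$-torsion, the places with Tamagawa number divisible by $p$ split in $K/F$, and $r+\tw r\leq1$. For a given $F$, the first hypothesis leaves only finitely many $K$. One would like to drop all four. We find out how much of the conclusion survives.

Only two local invariants are needed. For a place $v$ of $k$ and a place $w\mid v$ of $K$, let $D_v$ be the $p$-primary part of the cokernel of the norm $E(K_w)\to E(k_v)$. Define $\tw D_v$ likewise for $\tw E$, and set
\[
 \delta=r+\sum_v\dim_{\FF_p}D_v,\qquad \tw\delta=\tw r+\sum_v\dim_{\FF_p}\tw D_v\qquad\text{in }\ZZ/2\ZZ.
\]
A \emph{family} is a non-empty set of dihedral extensions obtained by prescribing $(\delta,\tw\delta)$ and the completions at finitely many places. All densities are natural densities for the ordering by $|\Delta_K|$. Put
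\[
 \vartheta_p=\sum_{n\geq1}(-1)^{n-1}p^{-n^2}=\frac1p-\frac1{p^4}+\frac1{p^9}-\cdots .
\]

\begin{thm}\label{main_thm}
Suppose that the Galois image on $E[p]$ contains $\SL_2(\FF_p)$. Then every family has positive density among the dihedral extensions. Within a family, $M_K$ belongs to the following isomorphism classes with the following densities.
\begin{center}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccc}
\toprule
$(\delta,\tw\delta)$ & $M_0$ & $M_0\oplus A$ & $M_0\oplus\tw A$\\
\midrule
$(0,0)$ or $(1,1)$ & $1$ & $0$ & $0$\\
$(1,0)$ & $0$ & $1-\vartheta_p$ & $\vartheta_p$\\
$(0,1)$ & $0$ & $\vartheta_p$ & $1-\vartheta_p$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

There is no condition on the ramification, the reduction, the ranks or the orders of the Tate-Shafarevich groups. By Serre's theorem, the hypothesis on $E[p]$ excludes only finitely many $p$ if $E$ has no complex multiplication. Without Assumption~\ref{sha_assu}, the same proof gives the theorem for the $p$-adic Selmer groups in place of the Mordell-Weil groups. In particular, for $E$ and $p$ as in the theorem, it holds unconditionally that $\rk E(K)\leq\rk E(F)+p-1$ for $100\%$ of $K$.

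For an individual $K$ we have a criterion which needs no large image. In Section~\ref{descent_sec} we recall a Selmer group $S_K=S_K^+\oplus S_K^-$, where $S_K^+\subset H^1(k,E[p])$ and $S_K^-\subset H^1(k,\tw E[p])$ are cut out by conditions depending only on the completions of $K$.

\begin{thm}\label{single_thm}
Let $K$ be any dihedral extension with $E(K)[p]=0$. If $S_K=0$, then $M_K\cong M_0$. If $S_K$ is a line, then $M_K$ is as follows.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc}
\toprule
 & $S_K\subset E(F)/pE(F)$ & otherwise\\
\midrule
$S_K=S_K^+$ & $\ZZ_p^{r-1}\oplus\tw\ZZ_p^{\tw r}\oplus B$ & $M_0\oplus A$\\
$S_K=S_K^-$ & $\ZZ_p^{r}\oplus\tw\ZZ_p^{\tw r-1}\oplus\tw B$ & $M_0\oplus\tw A$\\
\bottomrule
\end{tabular}
\end{center}
\end{thm}

This contains Theorem~1 of~\cite{VW}. Our last result shows that the ambiguity in the last two rows of Theorem~\ref{main_thm} cannot be removed by looking more closely at the bad and ramified places.

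\begin{thm}\label{twins_thm}
Let $E$ and $p$ be as in Theorem~\ref{main_thm}. Every family with $\delta\neq\tw\delta$ contains infinitely many pairs $K$, $K'$ with the following properties. The same places of $k$ ramify in $K$ and $K'$. The two fields have isomorphic completions at these places, at the places of bad reduction and above $p$. The groups $S_K$ and $S_{K'}$ are equal, of dimension $3$. Yet $M_K\cong M_0\oplus A$ and $M_{K'}\cong M_0\oplus\tw A$.
\end{thm}

Such families exist whenever $r+\tw r$ is odd. So already for $r+\tw r=1$ the conclusion of~\cite[Theorem~1]{VW} fails once ramification is allowed. We do not obtain densities for curves with small Galois image, nor for varying $F$.

The approach to $M_K$ in~\cite{VW} continues that of Burns, Macias Castillo and Wuthrich~\cite{BMW}. The group $S_K$ and its parity properties are due to Mazur and Rubin~\cite{MR07}, and Theorem~\ref{single_thm} follows quickly from their work. The closest statistical result is by Keliher and Park~\cite{KP}. For $p=3$, with restrictions on $F$ and in the fan ordering of~\cite{KMR}, they show that the rank grows by at most one in at least $31.95\%$ of the cubic fields with resolvent $F$. Theorem~\ref{main_thm} gives $100\%$ in the ordering by discriminant. For quadratic extensions, the statistics of Galois module structures are one motivation of Bartel and Morgan~\cite{BM}.

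Smith~\cite{Smith} determined the distribution of $p^\infty$-Selmer groups in many families of cyclic twists. His theorems do not cover our case, since the dihedral characters have density zero among the characters of order $p$ over $F$. We do take from him the idea of exchanging ramified primes and comparing the twists at the vertices of a cube. We describe a whole cube by one alternating matrix over a group ring, in the manner of the organising matrices of~\cite{MR05}, using auxiliary primes as in~\cite{Howard}. Its coefficients are governed by central extensions. This is a version over group rings of the description of the first Cassels-Tate pairing of quadratic twists by Morgan~\cite{Morgan} and Morgan and Skorobogatov~\cite{MSk}. The Markov chain that we use for $S_K$ goes back to~\cite{SD,KMR}, and our random matrices are a graded form of those in~\cite{BKLPR}. Twists with the same ramified primes are also compared in~\cite{cubic}. A theorem of Lemke Oliver and Smith~\cite{LOS} lets us avoid the Riemann hypothesis.

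Section~\ref{descent_sec} expresses $M_K$ through a subspace of $S_K$ and proves Theorem~\ref{single_thm}. The constant $\vartheta_p$ is computed in Section~\ref{matrix_sec}. Sections~\ref{primes_sec} and~\ref{cube_sec} contain the algebraic part of the argument and Section~\ref{count_sec} the analytic part. Theorems~\ref{main_thm} and~\ref{twins_thm} are proved in Section~\ref{final_sec}, which ends with an example.

\section{Notations}

We write $G_k$ for the absolute Galois group and $G_{k,P}$ for its largest quotient unramified outside $P$. Let $\epsilon$ be the character of $F/k$ and fix $\sigma\in G_k\setminus G_F$. A breve denotes the twist by $\epsilon$. If $\sigma$ acts as an involution on a $\ZZ_p$-module $Z$, its eigenspaces are $Z^\pm$, and their elements are called \emph{homogeneous}. For a place $v$ of $k$ we put $H^i(F_v,\cdot)=\bigoplus_{w\mid v}H^i(F_w,\cdot)$. The eigenspaces of $H^1(F,E[p])$ are $H^1(k,E[p])$ and $H^1(k,\tw E[p])$, and similarly at each $v$. We view $W=E(F)/pE(F)$ inside $H^1(F,E[p])$. The Tate module of $E$ is $T$, and $H^1_f$ is as defined by Bloch and Kato~\cite{BK}.

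Let $\OO=\ZZ_p[\zeta]$ for a primitive $p$-th root of unity $\zeta$. It has the involution $\bar\zeta=\zeta^{-1}$ and the uniformiser $\pi=(\zeta-\zeta^{-1})/2$, with $\bar\pi=-\pi$. Write $G=\langle\tau,\sigma\rangle$ with $\tau$ of order $p$. Let $\tau$ act on $\OO$ by $\zeta$ and $\sigma$ by the involution. Then
\begin{equation}\label{fibre_eq}
 B=\ZZ_p[\tau]=\ZZ_p\times_{\FF_p}\OO\qquad\text{and}\qquad A\cong\pi\OO.
\end{equation}

Put $\cX=H^1(k,\tw\FF_p)=\Hom(G_F,\FF_p)^-$. Each $\chi\in\cX$ gives a homomorphism $G_k\to G$ with $\sigma\mapsto\sigma$ and $g\mapsto\tau^{\chi(g)}$ for $g\in G_F$. If $\chi\neq0$ it cuts out a dihedral extension, and each dihedral extension arises from $p-1$ classes. Let $T_\chi=T\otimes\OO$ with the diagonal action of $G_k$, so that $T_\chi/\pi=E[p]$.

The norm of an ideal $\ff$ is $|\ff|$ and its number of prime factors is $\omega(\ff)$. Probability and expectation are $\PP$ and $\EE$.

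\section{Descent in a dihedral extension}\label{descent_sec}

\begin{assu}\label{sha_assu}
The $p$-primary part of the Tate-Shafarevich group of $E$ is finite over every number field.
\end{assu}

Let $\chi$ cut out $K$ and suppose that $E(K)[p]=0$. Let $\cL_v(\chi)$ be the image of $H^1_f(F_v,T_\chi)$ in $H^1(F_v,E[p])$. It is stable under $\sigma$ and depends only on the line spanned by the restriction of $\chi$ to $k_v$. Note that $\cL_v(0)$ is the image of the Kummer map. Define
\[
 S_\chi=S_K=\bigl\{x\in H^1(F,E[p])\bigm\vert x_v\in\cL_v(\chi)\text{ for all }v\bigr\}.
\]
The module $Y=H^1_f(F,T_\chi)$ is free over $\OO$ and saturated in $H^1(F,T_\chi)$. Hence $V_\chi=Y/\pi Y$ is a $\sigma$-stable subspace of $S_\chi$.

\begin{lem}\label{mr_lem}\leavevmode
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item $\cL_v(\chi)$ is its own annihilator under the local Tate pairing.
\item The eigenspaces of $\cL_v(0)/\bigl(\cL_v(0)\cap\cL_v(\chi)\bigr)$ are $D_v$ and $\tw D_v$.
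\item Let $v\nmid p$ be a prime of good reduction. If $K/F$ is unramified above $v$, then $\cL_v(\chi)$ is the unramified subgroup. Otherwise it meets that subgroup trivially.
\item Modulo $2$ we have $\dim S_\chi^+\equiv\delta$, $\dim S_\chi^-\equiv\tw\delta$ and $\dim V_\chi\equiv\dim S_\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $F$, the module $T_\chi$ is the Tate module of the kernel of the trace $\operatorname{Res}_{K/F}E\to E$, so our local conditions are those of Definition~4.3 in~\cite{MR07}. All references in this proof are to that paper. Part~(i) is Proposition~4.4. Proposition~5.2 identifies the quotient in~(ii) with $E(F\otimes k_v)$ modulo norms from $K\otimes k_v$, and we take eigenspaces. Then (iii) follows from Lemma~5.5.

By Theorem~1.4, the dimensions of the Selmer groups of two self-dual structures $\cL$, $\cL'$ differ modulo $2$ by $\sum_v\dim\cL_v/(\cL_v\cap\cL'_v)$. Apply this over $k$ to $\cL_v(0)^\pm$ and $\cL_v(\chi)^\pm$. The $p$-Selmer groups of $E$ and $\tw E$ have dimensions congruent to $r$ and $\tw r$, which gives the first two congruences. Theorem~A says that $\rk_\OO Y\equiv\delta+\tw\delta$.
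\end{proof}

\begin{prop}\label{structure_prop}
Let $e^\pm=\dim(V_\chi\cap W)^\pm$ and $c^\pm=\dim V_\chi^\pm-e^\pm$. Then
\[
 M_K\cong\ZZ_p^{r-e^+}\oplus\tw\ZZ_p^{\tw r-e^-}\oplus A^{c^+}\oplus\tw A^{c^-}\oplus B^{e^+}\oplus\tw B^{e^-}.
\]
\end{prop}

\begin{proof}
We have $H^1_f(K,T)=M_K$ and $H^1_f(F,T)=M_0$. Restriction identifies $H^1_f(F,T\otimes B)$ with the $\tau$-invariants of $M_K\otimes B$, and $m\mapsto\sum_i\tau^im\otimes\tau^i$ identifies these with $M_K$. The action of $\Gal(F/k)$ corresponds to $\sigma$, and multiplication by $\tau$ on the coefficients corresponds to $\tau^{-1}$. This differs from the given action of $G$ by an inner automorphism, so it defines an isomorphic module.

By~\eqref{fibre_eq} and $E(F)[p]=0$, this module is the fibre product of $M_0$ and $Y$ over $H^1(F,E[p])$. Extend a homogeneous basis of $V_\chi\cap W$ to homogeneous bases of $W$ and of $V_\chi$, and lift them to homogeneous bases of $M_0$ and $Y$. The fibre product splits accordingly. A common basis vector of sign $+$ contributes $B$. The other basis vectors of sign $+$ contribute $p\ZZ_p$ for $M_0$ and $\pi\OO\cong A$ for $Y$. Those of sign $-$ contribute the twists.
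\end{proof}

\begin{proof}[Proof of Theorem~\ref{single_thm}]
If $\dim S_\chi\leq1$, then $V_\chi=S_\chi$ by Lemma~\ref{mr_lem}(iv). Apply Proposition~\ref{structure_prop}.
\end{proof}

Under the hypotheses of~\cite[Theorem~1]{VW} all $D_v$ and $\tw D_v$ vanish, as is shown in its proof. Then $S_K$ is the $p$-Selmer group of $E/F$, which equals $W$. So $M_K$ is $0$, $B$ or $\tw B$ in that situation.

\section{Alternating matrices}\label{matrix_sec}

Given $\bs=(s^+,s^-)$, put $s=s^++s^-$ and choose signs $\eps_1,\dots,\eps_s$ of which $s^\pm$ are equal to $\pm1$. For a stable ideal $\mathfrak a$ in a ring with involution, let $\Alt_\bs(\mathfrak a)$ be the group of alternating $s\times s$ matrices $\Psi$ with entries in $\mathfrak a$ such that $\bar\Psi_{ij}=\eps_i\eps_j\Psi_{ij}$. These matrices commute with the involution $\sigma(y_i)_i=(\eps_i\bar y_i)_i$ on column vectors.

For $\Psi\in\Alt_\bs(\OO)$, let $V_N(\Psi)\subset\FF_p^s$ be the reduction of the kernel of $\Psi$ on $(\OO/\pi^N)^s$. For large $N$ it equals the reduction $V(\Psi)$ of the kernel on $\OO^s$.

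Consider the Markov chain $(s_n)$ on the non-negative integers given by
\begin{equation}\label{chain_eq}
 s_{n+1}=s_n+1\ \text{ with probability }p^{-s_n},\qquad s_{n+1}=s_n-1\ \text{ otherwise.}
\end{equation}
The corank of an alternating matrix over $\FF_p$ follows this chain when one adds a random row and column.

\begin{lem}\label{chain_lem}
For $\delta\in\ZZ/2\ZZ$ there is a probability measure $\nu_\delta$, positive on all $s\geq0$ of parity $\delta$, such that the law of $s_n$ tends to $\nu_\delta$, uniformly in $s_0$, as $n-s_0\to\infty$ with $n-s_0\equiv\delta$.
\end{lem}

\begin{proof}
We have $\EE(p^{s_{n+1}}\mid s_n)=p^{s_n-1}+p-p^{-1}$, so $\EE\,p^{s_n}\leq p^{s_0-n}+p+1$. Hence the chain is positive recurrent, and the laws at time $n=s_0$ form a tight set. As the chain is irreducible of period $2$, the convergence theorem for Markov chains applies.
\end{proof}

\begin{prop}\label{model_prop}
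Choose $\bs$ according to $\nu_\delta\times\nu_{\tw\delta}$, and then $\Psi\in\Alt_\bs(\pi\OO)$ according to Haar measure. If $\delta=\tw\delta$, then $V(\Psi)=0$ almost surely. Otherwise $V(\Psi)$ is almost surely a line. It has sign $-$ with probability $\vartheta_p$ if $(\delta,\tw\delta)=(1,0)$, and sign $+$ with probability $\vartheta_p$ if $(\delta,\tw\delta)=(0,1)$.
\end{prop}

\begin{proof}
A non-zero polynomial in the entries vanishes with probability $0$, so the corank is almost surely $0$ or $1$.

Now take $\Psi$ at random in $\Alt_{(m,n)}(\OO)$. Its reduction consists of two independent random alternating matrices over $\FF_p$; let $\bs$ be the pair of their coranks. Fix the reduction, split off its kernel using $\GL_m(\ZZ_p)\times\GL_n(\ZZ_p)$, and form the Schur complement of the invertible block. The result is Haar distributed in $\Alt_\bs(\pi\OO)$, and neither $\dim V^\pm$ nor the valuation of the Pfaffian has changed. By Lemma~\ref{chain_lem}, we may thus compute in $\Alt_{(m,n)}(\OO)$ and let $m,n\to\infty$ with $(m,n)\equiv(\delta,\tw\delta)$.

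For even $m+n$ and $0\leq u\leq1$, put $\Phi_{m,n}(u)=\EE\,u^{\ord_\pi\Pf\Psi}$. Let $\Phi_0$ and $\Phi_1$ be the limits for $m,n$ both even and both odd. They are probability generating functions with $\Phi_0(0)>0=\Phi_1(0)$.

Let $m+n$ be odd, with $m,n\geq 1$ and $\eps_1=1$. Almost surely $\ker\Psi$ has a homogeneous generator $y$. The vector of signed Pfaffians of the principal submatrices of size $m+n-1$ is a unit times $\pi^wy$ for some $w\geq 0$. Let $\Psi'$ be obtained by deleting the first row and column. Then $y_1$ is a unit if and only if the rest of the first column lies in the image of $\Psi'$, and in that case $w=\ord_\pi\Pf\Psi'$. This column is uniform in the $\OO^+$-module $(\OO^{m+n-1})^+$. On this module $\Psi'$ has determinant $(\Pf\Psi')^2$, and so a cokernel of order $p^{\ord_\pi\Pf\Psi'}$. Therefore
\[
 \EE\bigl(u^w\,\mathbf 1_{y_1\in\OO^\times}\bigr)=\Phi_{m-1,n}(u/p).
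\]
If $y_1$ is a unit, then $V$ has sign $+$. Given $w$ and this sign, $V$ is a uniform line in $\FF_p^m$, so $y_1$ is a unit with probability $(1-p^{-1})/(1-p^{-m})$. By this and by symmetry,
\begin{equation}\label{sign_eq}
 \EE\bigl(u^w\mathbf 1_{V=V^+}\bigr)=\frac{1-p^{-m}}{1-p^{-1}}\,\Phi_{m-1,n}(u/p),\qquad
 \EE\bigl(u^w\mathbf 1_{V=V^-}\bigr)=\frac{1-p^{-n}}{1-p^{-1}}\,\Phi_{m,n-1}(u/p).
\end{equation}

Next add a random row and column $(c_i)$ of sign $+$. The new Pfaffian is a unit times $\pi^w\sum c_iy_i$. The sum is uniform in $\OO^+$ if $V=V^+$ and in $\pi\OO^+$ if $V=V^-$. Since $u^{\ord_\pi}$ has mean $(1-p^{-1})/(1-u^2/p)$ on $\OO^+$, we get
\[
 (1-u^2/p)\,\Phi_{m+1,n}(u)=(1-p^{-m})\,\Phi_{m-1,n}(u/p)+u\,(1-p^{-n})\,\Phi_{m,n-1}(u/p).
\]
In the limit, $(1-u^2/p)(\Phi_0\pm\Phi_1)(u)=(1\pm u)(\Phi_0\pm\Phi_1)(u/p)$. So $\rho=(\Phi_0-\Phi_1)/(\Phi_0+\Phi_1)$ satisfies $\rho(u)=\frac{1-u}{1+u}\rho(u/p)$ and $\rho(0)=1$. For $(\delta,\tw\delta)=(1,0)$, equation~\eqref{sign_eq} at $u=1$ now gives
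\[
 \PP(V=V^+)-\PP(V=V^-)=\rho(1/p)=\prod_{j\geq1}\frac{1-p^{-j}}{1+p^{-j}}=\sum_{n\in\ZZ}(-1)^np^{-n^2}=1-2\vartheta_p,
\]
by Gauss's identity. The remaining case is symmetric.
\end{proof}

\section{The ramified primes}\label{primes_sec}

\begin{assu}
From now on the image of $G_k$ in $\GL(E[p])$ contains $\SL_2(\FF_p)$.
\end{assu}

Put $L=F(E[p])$. As $\SL_2(\FF_p)$ has no subgroup of index $2$, it equals $\Gal(L/F(\mu_p))$.

\begin{lem}\label{image_lem}
The closed commutator subgroup of $G_F$ acts absolutely irreducibly on $E[p]$ and contains an element $\iota$ acting as $-1$ on $T$. A non-zero class in $H^1(F,E[p])$ remains non-zero over $F^{\mathrm{ab}}(E[p^\infty])$.
\end{lem}

\begin{proof}
The commutator subgroup of $\SL_2(\FF_p)$ is the whole group if $p>3$ and the quaternion group if $p=3$. If $g$ in the commutator subgroup of $G_F$ acts as $-1$ on $E[p]$, take for $\iota$ a limit point of the $g^{p^n}$. It is central in $\Gal(F^{\mathrm{ab}}(E[p^\infty])/F)$, so this group has no cohomology with values in $E[p]$.
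\end{proof}

In particular $E(K)[p]=0$ for all dihedral $K$.

Fix a finite set $\Sigma$ of places of $k$ containing those above $p$ and $\infty$, those of bad reduction and those ramified in $F$. We take it so large that the primes above $\Sigma$ generate the class group of $F(\mu_p)$. The letter $P$ always denotes a finite set of places containing $\Sigma$. Then $F$ has no unramified cyclic extension of degree $p$ that is split above $P$. Let $L_P$ be the maximal elementary abelian $p$-extension of $L$ unramified outside $P$.

Let $q\notin\Sigma$ be a prime of $k$. Choose a prime of $\bar k$ above it, with Frobenius element $\phi$. The tame character identifies $H^1(k_q,\tw\FF_p)/H^1_{\mathrm{ur}}$ with the $\phi$-invariants in $\Hom(\mu_p,\tw\FF_p)$. This group is non-zero exactly when $\epsilon(\phi)$ equals the determinant of $\phi$ on $E[p]$; we then call $q$ and $\phi$ \emph{admissible}. A \emph{marked prime} $\bq$ is an admissible $q$ with a non-zero element of this group. With the choice of a prime above $q$, it yields a \emph{Frobenius pair} $(\phi,t)$, where $t\colon\mu_p\to\FF_p$ is an isomorphism. The ramification of $\chi\in\cX$ outside $\Sigma$ is a finite set of marked primes; let $\ff=\ff(\chi)$ be the product of the underlying primes.

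The \emph{type} of an admissible $q$ is $\dim E(k_q)[p]$. It equals $\dim\tw E(k_q)[p]$, because a matrix of determinant $-1$ has the eigenvalue $1$ if and only if it has the eigenvalue $-1$. By Lemma~\ref{mr_lem}, both $D_q$ and $\tw D_q$ have dimension equal to the type if $q\mid\ff$. Type $2$ means $\phi=1$ on $L$, while the $p^2-1$ non-trivial unipotent elements of $\SL_2(\FF_p)$ have type $1$. So type $1$ is at least eight times as frequent as type $2$.

We call $q$ \emph{silent} if $\phi=\iota$ on $L$. A silent prime is admissible, it splits in $F(\mu_p)$, and $H^i(F_q,E[p])=0$ for all $i$.

Let $U_P=H^1(G_{k,P},\tw\mu_p)$. The \emph{$P$-symbol} of a marked prime outside $P$ is the linear form
\[
 [\bq]_P\colon U_P\to\FF_p,\qquad\kappa\mapsto t\bigl(\kappa(\phi)\bigr).
\]
Up to a universal sign this is the local Tate pairing with the marking. It depends only on $t$ and on the restriction of $\phi$ to $L_P$.

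\begin{lem}\label{swap_lem}
Prescribe classes $c_v\in H^1(k_v,\tw\FF_p)$ for $v\in P$, and marked primes $\bq_l$ at distinct primes outside $P$. There is at most one $\chi\in\cX$ with these restrictions on $P$ and this ramification outside $P$. It exists if and only if $\sum_l[\bq_l]_P$ equals a certain linear form depending only on $(c_v)$.

If $[\bq]_P=[\bq']_P$, there is a unique $\psi_P(\bq,\bq')\in\cX$ which is trivial on $P$ and has ramification $\bq'-\bq$. For $P'\supset P$ with $q'\notin P'$ and fixed $\bq$, its restrictions to the places in $P'$ depend only on $[\bq']_{P'}$.
\end{lem}

\begin{proof}
Existence is Poitou-Tate duality, and uniqueness follows from the choice of $\Sigma$. If $[\bq']_{P'}=[\bq'']_{P'}$, uniqueness gives $\psi_P(\bq,\bq'')-\psi_P(\bq,\bq')=\psi_{P'}(\bq',\bq'')$, which is trivial on $P'$.
\end{proof}

\section{Cubes of twists}\label{cube_sec}

For $\chi\in\cX$ and $N\geq1$, consider the classes in $H^1(F,T_\chi/\pi^N)$ which at every $v$ come from $H^1_f(F_v,T_\chi)$. Let $V_N(\chi)$ be their image in $S_\chi$. It contains $V_\chi$.

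A \emph{cube over $P$} consists of $\chi\in\cX$ and linearly independent $\psi_1,\dots,\psi_J\in\cX$ such that the $\psi_l$ are trivial on $P$, and such that outside $P$ these $J+1$ classes ramify only at silent primes. Its \emph{vertices} are the $\chi_\xi=\chi+\sum_l\xi_l\psi_l$ with $\xi\in\{0,1\}^J$. They all have the same group $S=S_\chi$. Let $\bs=(\dim S^+,\dim S^-)$ and fix a homogeneous basis $e_1,\dots,e_s$ of $S$, with signs $\eps_i$.

\subsection{The matrix of a cube}

Fix $N$. Let $\Lambda$ be the group ring over $\OO/\pi^N$ of $(\ZZ/p\ZZ)^J$, with generators $\gamma_1,\dots,\gamma_J$. It is a local ring; let $\fm$ be its maximal ideal. Extend the involution by $\bar\gamma_l=\gamma_l^{-1}$. The elements $z_l=(\gamma_l-\gamma_l^{-1})/2$ generate $\Lambda$ as an $\OO$-algebra, and $\bar z_l=-z_l$.

For a finite $\Lambda$-module $Z$, let $T_Z=T\otimes_{\ZZ_p}Z$, where $g\in G_F$ acts on $Z$ by $\zeta^{\chi(g)}\prod_l\gamma_l^{\psi_l(g)}$. At a place $w$ above $P$ this is the module $T_\chi\otimes_\OO Z$, and we take the image of $H^1_f(F_w,T_\chi)\otimes_\OO Z$ as local condition. Elsewhere we take the unramified condition; at silent primes all the cohomology of $T_Z$ vanishes. Let $\Sel(Z)\subset H^1(F,T_Z)$ be the resulting Selmer group, so that $\Sel(\FF_p)=S$.

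If $R$ is a quotient of $\Lambda$ to which the involution descends, then $G_k$ acts on $T_R$, with $\sigma$ acting on $R$ by the involution. The Weil pairing gives a $G_k$-equivariant skew-hermitian pairing $\langle\cdot,\cdot\rangle\colon T_R\times T_R\to R(1)$, linear in the first variable. The local conditions are stable under $\sigma$. They are isotropic for this pairing, since $H^1_f(F_w,T_\chi)$ is isotropic by~\cite[Proposition~3.8]{BK}.

\begin{prop}\label{matrix_prop}
There is a matrix $\Psi\in\Alt_\bs(\fm)$ with compatible isomorphisms $\Sel(R)\cong\ker(\Psi\mid R^s)$ for all quotient rings $R$ of $\Lambda$. For $R=\FF_p$ the isomorphism is given by the basis $e_i$.
\end{prop}

\begin{proof}
By Lemma~\ref{image_lem} and Chebotarev's theorem, there is a finite set $Q$ of primes outside $P$, completely split in the field cut out by $F$, $E[p^N]$, $\chi$ and the $\psi_l$, such that $S$ injects into $\bigoplus_{q\in Q}H^1(F_q,E[p])$. Let $\cR(Z)$ be the Selmer group with the conditions at $Q$ removed.

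We claim that the functor $\cR$ is exact. A surjection $Z\to Z''$ induces surjections on all local conditions. If $Z'\subset Z$, then each local condition for $Z'$ is the preimage of that for $Z$. This is clear outside $P$. At a finite place $w$ above $P$, the universal coefficient theorem shows that the quotient of $H^1(F_w,T_Z)$ by the local condition is an extension of $\Tor_1^\OO(H^2(F_w,T_\chi),Z)$ by $(H^1/H^1_f)(F_w,T_\chi)\otimes_\OO Z$. Both functors preserve injections, as $\OO$ is a discrete valuation ring and $H^1/H^1_f$ is free. Since $H^0(F,T_Z)=0$ for all $Z$, it follows that $\cR$ is left exact.

For a short exact sequence of modules whose local conditions have these two properties, the cokernel of $\cR(Z)\to\cR(Z/Z')$ injects into the Pontryagin dual of the dual Selmer group of $Z'$, by~\cite[Theorem~1.3]{MS}. For $Z'=\FF_p$ this Selmer group consists of the classes in $S$ that vanish at $Q$, so it is zero. Every surjection is a composite of surjections with kernel $\FF_p$, and the claim follows.

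Hence $\cR=\cR(\Lambda)$ is free and $\cR(Z)=\cR\otimes_\Lambda Z$. The module $H=\bigoplus_{q\in Q}H^1(F_q,T_\Lambda)$ and its unramified part $U$ are also free and compatible with base change. The form
\[
 [x,y]=\sum_{w\mid q\in Q}\inv_w(x\cup\sigma y)
\]
on $H$ is $\Lambda$-bilinear, symmetric and perfect, and $[\sigma x,\sigma y]=\overline{[x,y]}$. Modulo $\fm$, the map $\cR\to H$ is injective, and its image is its own annihilator by Poitou-Tate duality. By reciprocity $\cR$ is isotropic. So $\cR$ and $U$ are $\sigma$-stable Lagrangian direct summands of $H$, and $\Sel(R)$ is their intersection after base change to $R$. Their reductions meet in $S$.

Lift homogeneous bases of complements to $S$ in $\cR/\fm\cR$ and $U/\fm U$. This gives $\sigma$-stable free summands $\cR_1\subset\cR$ and $U_1\subset U$ which pair perfectly. Then $\cR_0=\cR\cap U_1^\perp$ and $U_0=U\cap\cR_1^\perp$ are Lagrangian in $H_0=(\cR_1\oplus U_1)^\perp$, and both reduce to $S$. After any base change their intersection is that of $\cR$ and $U$.

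Lift the $e_i$ to a homogeneous basis $u_i$ of $U_0$. As $2$ is invertible, it extends to a homogeneous hyperbolic basis $u_i,u_i^*$ of $H_0$. Then $\cR_0$ has a unique basis of the form $r_i=u_i+\sum_j\Psi_{ij}u_j^*$, and $\Psi_{ij}\in\fm$. The isotropy of $\cR_0$ says that $\Psi$ is alternating. By uniqueness $\sigma r_i=\eps_ir_i$, which gives $\bar\Psi_{ij}=\eps_i\eps_j\Psi_{ij}$. Finally, $\sum\lambda_ir_i$ lies in $U_0$ if and only if $\Psi\lambda=0$.
\end{proof}

The map $\Lambda\to\OO/\pi^N$ with $\gamma_l\mapsto\zeta^{\xi_l}$ sends $z_l$ to $\pi\xi_l$. Writing $\Psi(\xi)\in\Alt_\bs(\pi\OO/\pi^N)$ for the image of $\Psi$, we obtain
\begin{equation}\label{vertex_eq}
 V_N(\chi_\xi)=V_N\bigl(\Psi(\xi)\bigr).
\end{equation}

\subsection{Adding a direction}

For $I\subset\{1,\dots,J\}$ let $R_I=\FF_p[z_l:l\in I]/(z_l^2:l\in I)$. It is the quotient of $\Lambda$ in which $\gamma_l$ maps to $1+z_l$ for $l\in I$, while $\zeta$ and the other $\gamma_l$ map to $1$. We call $I$ \emph{free} if $\Sel(R_I)$ is free of rank $s$, that is, if $\Psi$ vanishes in $R_I$. This depends only on the $\psi_l$ with $l\in I$ and on the restrictions of $\chi$ to $P$. The empty set is free.

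Let $I$ be free and put $R=R_I$. Let $P_I$ be the union of $P$ and the ramified primes of the $\psi_l$ with $l\in I$. Choose cocycles $x_i\colon G_{F,P_I}\to T_R$ representing a homogeneous basis of $\Sel(R)$ which lifts the $e_i$. The class of $x_i\cup x_j$ is locally trivial everywhere. The group $H^2(G_{F,P_I},\mu_p)$ satisfies the Hasse principle, because the $P_I$-class group of $F$ has order prime to $p$. So there are cochains $b_{ij}\colon G_{F,P_I}\to R(1)$ with $db_{ij}=x_i\cup x_j$. Explicitly,
\begin{equation}\label{b_eq}
 b_{ij}(gh)=b_{ij}(g)+g\,b_{ij}(h)-\langle x_i(g),g\,x_j(h)\rangle.
\end{equation}
At a place $w$ of $F$ above a silent prime there is a unique $a_{i,w}\in T_R$ with $da_{i,w}=x_i$, and $\beta_{ij,w}=b_{ij}-a_{i,w}\cup x_j$ is a local cocycle. For $\psi\in\cX$ trivial on $P$ and ramified only at silent primes, define a matrix over $R$ by
\begin{equation}\label{theta_eq}
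 \Theta_I(\psi)_{ij}=\eps_j\sum_w\inv_w(\psi\cup\beta_{ij,w}),
\end{equation}
where $w$ runs through the places above the silent primes outside $P$. Only places above $P_I$ or ramified in $\psi$ contribute. We call a matrix $\Theta$ over $R$ \emph{odd} if it is alternating and $\bar\Theta_{ij}=-\eps_i\eps_j\Theta_{ij}$.

\begin{lem}\label{derivative_lem}
Let $I$ be free and $l\notin I$. Then $\Theta_I(\psi_l)$ is odd, and there is a matrix $\Gamma\equiv1\pmod\fm$ over $R_I$ such that $\Gamma\,\Psi\,\Gamma^{\mathrm t}=z_l\,\Theta_I(\psi_l)$ over $R_{I\cup\{l\}}$. In particular $I\cup\{l\}$ is free if $\Theta_I(\psi_l)=0$.
\end{lem}

\begin{proof}
Write $z=z_l$, $\psi=\psi_l$ and $R'=R[z]/(z^2)$, and keep the notation of the previous proof. Over $R$ we have $r_i=u_i$ and $\cR=U$. Define $\Gamma$ by $x_i=\sum_j\Gamma_{ij}r_j$; then $\bar\Gamma_{ij}=\eps_i\eps_j\Gamma_{ij}$. Choose lifts $\tilde x_i\in\cR\otimes R'$ and $\hat x_j\in U\otimes R'$ of $x_i$ and $x_j$. As $\cR\otimes R$ is isotropic, $[\tilde x_i,\hat x_j]$ does not depend on the lifts. The obvious lifts show that it equals $(\Gamma\Psi\Gamma^{\mathrm t})_{ij}$.

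Represent $\tilde x_i$ by a cocycle $x_i+zy_i$, where $y_i$ is a cochain with values in $T_R$. The cocycle relation is $dy_i=-\psi\cup x_i$. Above $Q$ the character $\psi$ vanishes, so $y_i$ is a cocycle there and we may choose $\hat x_j$ with $\sigma\hat x_j=\eps_j(x_j+0\cdot z)$. Thus
\[
 [\tilde x_i,\hat x_j]=z\,\eps_j\sum_{w\mid q\in Q}\inv_w(y_i\cup x_j).
\]
The cochain $y_i\cup x_j-\psi\cup b_{ij}$ is a global $2$-cocycle, so its local invariants add up to zero. Above $Q$ they are the terms just displayed. Above $P$ they vanish, as $\psi=0$ and both $y_i$ and $x_j$ lie in $\cL_v(\chi)\otimes R$. At a silent $w$, the cocycle $y_i-\psi\cup a_{i,w}$ is a coboundary, so the invariant is $-\inv_w(\psi\cup\beta_{ij,w})$. At all other places everything is unramified. This proves the formula, and the formula shows that $\Theta_I(\psi)$ is odd.
\end{proof}

Let $\cN\subset G_L$ be the common kernel of the $\psi_l$ with $l\in I$. It is normal in $G_k$ and acts trivially on $T_R$. Its commutator subgroup $\cN'$ fixes $L_{P'}$ for every $P'$.

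\begin{prop}\label{govern_prop}
Let $I$ be free. There is a Galois extension $L'/k$, containing $L$, unramified outside $P_I$ and of degree bounded in terms of $p$, $s$ and $|I|$, with the following property. Fix a silent marked prime $\bq$ outside $P$ and a set $P'\supset P_I\cup\{q\}$. Let $\bq'$ vary over the silent marked primes outside $P'$ with $[\bq']_P=[\bq]_P$. Then $\Theta_I\bigl(\psi_P(\bq,\bq')\bigr)$ is a function $\Theta(\phi,t)$ of the Frobenius pair of $\bq'$ in $L'L_{P'}$. For each such pair,
\[
 c\longmapsto\Theta(\phi c,t)-\Theta(\phi,t)
\]
is a surjective homomorphism from $\cN'$ to the group of odd matrices over $R$.
\end{prop}

\begin{proof}
By~\eqref{b_eq}, the elements of $\cN$ at which all $x_i$ and $b_{ij}$ vanish form a subgroup of bounded index, and these cochains are constant on its cosets. Let $L'$ be the Galois closure over $k$ of its fixed field.

By Lemma~\ref{swap_lem}, the terms of~\eqref{theta_eq} above $P'$ depend only on $[\bq']_{P'}$. They do not change when $\phi$ is replaced by $\phi c$. There remain the two places above $q'$, where $\beta_{ij,w}$ is unramified. They have Frobenius elements $\phi$ and $\sigma\phi\sigma^{-1}$, and the ramification of $\psi_P(\bq,\bq')$ is given there by $t$ and by $t'=-t\circ\sigma^{-1}$. Extend $t$ and $t'$ from $\mu_p$ to $R$-linear maps on $R(1)$. By the formula for the tame symbol, the two places contribute, up to a universal sign,
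\begin{equation}\label{two_eq}
 \eps_j\Bigl(t\,\beta_{ij}(\phi)+t'\beta_{ij}(\sigma\phi\sigma^{-1})\Bigr),\quad\text{where }\ \beta_{ij}(g)=b_{ij}(g)-\bigl\langle(g-1)^{-1}x_i(g),x_j(g)\bigr\rangle.
\end{equation}
This proves the first assertion.

The $x_i$ are homomorphisms on $\cN$, so they vanish on $\cN'$. Hence $b_{ij}$ is a homomorphism on $\cN'$, and $\beta_{ij}(\phi c)=\beta_{ij}(\phi)+b_{ij}(c)$. For $g,h\in\cN$, equation~\eqref{b_eq} gives
\begin{equation}\label{comm_eq}
 b_{ij}(g^{-1}h^{-1}gh)=\langle x_i(h),x_j(g)\rangle-\langle x_i(g),x_j(h)\rangle.
\end{equation}
So the matrix $\mathsf H(c)=\bigl(t\,b_{ij}(c)\bigr)$ is hermitian. As $x_i(\sigma g\sigma^{-1})=\eps_i\sigma x_i(g)$ on $\cN$, it also follows that $t'b_{ij}(\sigma c\sigma^{-1})=-\eps_i\eps_j\overline{\mathsf H(c)_{ij}}$. Therefore replacing $\phi$ by $\phi c$ adds $\eps_j\mathsf H_{ij}-\eps_i\mathsf H_{ji}$ to~\eqref{two_eq}, with $\mathsf H=\mathsf H(c)$. Any odd matrix $\Theta$ has this form for the hermitian matrix $\mathsf H_{ij}=\eps_j\Theta_{ij}/2$. It remains to see that $\mathsf H(c)$ takes all hermitian values.

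We claim that $x=(x_i)\colon\cN\to T_R^s$ is surjective. Its image is a $G_F$-submodule, and all composition factors of $T_R^s$ are $E[p]$. If the image were proper, it would be killed by a non-zero $G_F$-homomorphism $T_R^s\to E[p]$. By Lemma~\ref{image_lem}, this has the form $1\otimes\lambda$ for an $\FF_p$-linear $\lambda\colon R^s\to\FF_p$. Since the $\psi_l$ are linearly independent, $\lambda$ is invariant under each $1+z_l$, and so it factors through $\FF_p^s$. Then a non-trivial combination of the $e_i$ vanishes on $\cN$, contrary to Lemma~\ref{image_lem}.

Take a basis $\omega_1,\omega_2$ of $E[p]$ with $t\langle\omega_2,\omega_1\rangle=1$. Given $\lambda,\mu\in R^s$, choose $g,h\in\cN$ with $x_i(g)=\lambda_i\omega_1$ and $x_i(h)=\mu_i\omega_2$. By~\eqref{comm_eq}, their commutator has $\mathsf H_{ij}=\mu_i\bar\lambda_j+\lambda_i\bar\mu_j$. These matrices generate all hermitian matrices.
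\end{proof}

\subsection{Rich cubes}

Let $m,n\geq1$. Let $C$ be an alternating matrix over $\FF_p$ with $C_{ij}=0$ unless $\eps_i\eps_j=(-1)^m$. An \emph{$(m,C)$-pattern of length $n$} consists of distinct indices $l(a,h)$, for $1\leq a\leq n$ and $1\leq h\leq m$, such that $I=\{l(a,h):h<m\}$ is free and
\[
 \Theta_I(\psi_{l(a,m)})=C\prod_{h<m}z_{l(a,h)}\qquad\text{for all }a.
\]
The right-hand side is an odd matrix. A cube is \emph{$(N,n)$-rich} if it contains such a pattern for all $m<N$ and all $C$.

A rich cube can be built by performing a sequence of \emph{tasks}, whose number is bounded in terms of $p$, $s$, $N$ and $n$. In each task we are given a free set $I$ of earlier indices with $|I|\leq Nn$, and we must find a new direction $\psi_l$ for which $\Theta_I(\psi_l)$ is a prescribed odd matrix. Indeed, by Lemma~\ref{derivative_lem} the free set of a pattern is obtained from the empty set by prescribing the zero matrix $n(m-1)$ times, and $n$ more tasks complete the pattern. Unused directions do no harm.

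\begin{prop}\label{rich_prop}
For an $(N,n)$-rich cube and uniform $\xi\in\{0,1\}^J$, the law of $\Psi(\xi)$ tends to the uniform law on $\Alt_\bs(\pi\OO/\pi^N)$ as $n\to\infty$, at a rate depending only on $p$, $s$ and $N$.
\end{prop}

\begin{proof}
Let $\lambda$ be a non-trivial character of this group. Let $m<N$ be maximal such that $\lambda$ is non-trivial on the matrices divisible by $\pi^m$. Then $\eta=\lambda(\pi^mC)$ is a primitive $p$-th root of unity for some $C$ as above. Take an $(m,C)$-pattern, fix all $\xi_l$ outside it, and group the remaining variables into the $m$ blocks $(\xi_{l(a,h)})_a$.

Apply the Cauchy-Schwarz inequality once for each block. This gives $|\EE\,\lambda(\Psi(\xi))|^{2^m}\leq\EE\,\lambda(\Delta)$, where $\xi'$ is an independent copy of $\xi$ and $\Delta$ is the alternating sum of $\Psi$ over the $2^m$ points that agree in each block with either $\xi$ or $\xi'$.

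Write $\Psi$ as a polynomial in the $z_l$ and recall that $z_l\mapsto\pi\xi_l$. A monomial that misses a block does not contribute to $\Delta$, and one of degree above $m$ contributes $0$ modulo $\pi^{m+1}$. This leaves the monomials $z_{l(a_1,1)}\cdots z_{l(a_m,m)}$. By Lemma~\ref{derivative_lem}, the coefficient of such a monomial modulo $\pi$ is $C$ if $a_1=\dots=a_m$ and $0$ otherwise. Hence
\[
 \Delta\equiv\pi^mC\sum_{a=1}^n\prod_{h=1}^m\bigl(\xi_{l(a,h)}-\xi'_{l(a,h)}\bigr)\pmod{\pi^{m+1}}.
\]
The $n$ products are independent. Each takes the values $1$ and $-1$ with probability $2^{-m-1}$ each, and is $0$ otherwise. So $\EE\,\lambda(\Delta)=\bigl(1-2^{-m}(1-\operatorname{Re}\eta)\bigr)^n$, which tends to $0$.
\end{proof}

\section{Counting dihedral extensions}\label{count_sec}

A \emph{basic family} $\cB\subset\cX$ is given by prescribing the restrictions of $\chi$ to $\Sigma$ and the parity of the number of primes of type $1$ dividing $\ff(\chi)$. On $\cB$ the pair $(\delta,\tw\delta)$ is constant, and $|\Delta_K|$ is a constant times $|\ff|^{2(p-1)}$. Let $\cB(X)$ be the set of $\chi\in\cB$ with $|\ff|\leq X$, with its uniform probability measure.

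\subsection{Typical conductors}

We use the Selberg-Delange method in the following form (see~\cite{Serre,Coleman}). Let $z$ be a real function on the primes outside $\Sigma$ which depends only on the Frobenius class in a fixed Galois extension, and let $\alpha(z)$ be its mean. Then, summing over square-free ideals prime to $\Sigma$,
\begin{equation}\label{sd_eq}
 \sum_{|\ff|\leq X}\ \prod_{q\mid\ff}z(q)=\bigl(c_z+o(1)\bigr)X(\log X)^{\alpha(z)-1},
\end{equation}
with $c_z>0$ if $z\geq0$ and $\alpha(z)>0$. Let $z_0$ be $p-1$ on admissible primes and $0$ elsewhere. Its mean is $\alpha=(p-1)/[k(\tw\mu_p):k]\geq1$.

\begin{lem}\label{count_lem}
We have $\#\cB(X)\sim cX(\log X)^{\alpha-1}$ with $c>0$. Uniformly in the square-free ideal $\fc$, and for each fixed $z\geq0$ as above,
\begin{equation}\label{prob_eq}
 \PP(\fc\text{ divides }\ff)\ll\frac{(p-1)^{\omega(\fc)}}{|\fc|},\qquad\EE\prod_{q\mid\ff}z(q)\ll(\log X)^{\alpha(z_0z)-\alpha}.
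\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{swap_lem}, we are counting sets of marked primes with a given sum of $\Sigma$-symbols and a given parity. Detect these conditions by characters, indexed by $\kappa\in U_\Sigma$ and a sign. Summing over the markings of an admissible $q$ gives $\pm(p-1)$ if $\kappa(\phi)=0$ and $\mp1$ otherwise, with the lower sign only if the sign character is non-trivial and $q$ has type $1$. The trivial character gives $z_0$. Every other character gives a function of smaller mean, because a non-zero $\kappa$ remains non-zero over $k(\tw\mu_p)$. So~\eqref{sd_eq} yields the asymptotic. For the upper bounds, drop the two conditions and use~\eqref{sd_eq} again, together with $\alpha\geq1$.
\end{proof}

Put $y=\exp\bigl((\log\log X)^3\bigr)$. A prime is \emph{small} if its norm is at most $y$, and \emph{large} otherwise. Cut $(y,\infty)$ into consecutive \emph{intervals} of the form $(H,H+H/\log X]$; a prime lies in an interval if its norm does. The \emph{profile} of $\chi$ records the small prime factors of $\ff$ and, for each interval and each conjugacy class of $\Gal(L/k)$, the number of prime factors in that interval and class. Let $n_0$ be the number of small prime factors, and let $n_1$, $n_2$ be the numbers of large ones of types $1$ and $2$.

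\begin{lem}\label{typical_lem}
There is $c>0$ such that the following hold with probability $1-o(1)$ on $\cB(X)$.
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item $\omega(\ff)\leq2\alpha\log\log X$, and no interval contains two prime factors of $\ff$.
\item Every element of $\cB$ with the same profile as $\chi$ lies in $\cB(X)$.
\item $\ff$ has at least $c\log\log X$ large silent prime factors.
\item $n_1-2n_2-2n_0\geq c\log\log X$.
\item $S_\chi\cap W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We use~\eqref{prob_eq} and Markov's inequality. The bound on $\omega(\ff)$ follows with $z=2$. The sum of $1/|q|$ over an interval is $O(1/\log X)$, so two prime factors share an interval with probability $O(\log\log X/\log X)$. Given (i), the norm of $\ff$ varies by a factor $1+o(1)$ within a profile, so (ii) follows from the asymptotic for $\#\cB(X)$.

We have $\EE\,n_0\ll\log\log\log X$. For (iii), take $z=\frac12$ on silent primes and $z=1$ elsewhere. For (iv), take $z=\frac12$ on type $1$, $z=4$ on type $2$ and $z=1$ elsewhere. The exponent $\alpha(z_0z)-\alpha$ is then negative, as type $1$ is at least eight times as frequent as type $2$.

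Let $0\neq x\in W$. If $x\in S_\chi$, then $x_q=0$ for all $q\mid\ff$ by Lemma~\ref{mr_lem}(iii). By Lemma~\ref{image_lem}, $x_q\neq0$ for a positive proportion of the primes split in $L$. Taking $z=0$ on these and $z=1$ elsewhere proves~(v).
\end{proof}

Conditions (i) to (iv) depend only on the profile. From now on we discard the profiles that violate them.

Suppose that we select large prime factors $q_1,\dots,q_n$ of $\ff$ by a rule depending only on the profile. Let $P$ consist of $\Sigma$ and the other prime factors. The \emph{cell} of $\chi$ is the set of all elements of $\cB$ with the same profile, the same $P$, the same restrictions to $P$ and the same symbols $[\bq_l]_P$. The cells form a partition. By Lemma~\ref{swap_lem} and conditions (i) and (ii), a cell is in bijection with $\Omega_1\times\dots\times\Omega_n$, where $\Omega_l$ is the set of marked primes with the same interval, class in $\Gal(L/k)$ and $P$-symbol as $\bq_l$. So within a cell the $\bq_l$ are independent and uniform.

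\subsection{Chebotarev's theorem for typical conductors}

Fix $D$. In this paragraph $K'/k$ denotes a non-trivial Galois extension of degree at most $D$, and $\fc$ is the product of its ramified primes outside $\Sigma$. Thus $|\Delta_{K'}|\ll|\fc|^D$. Lemke Oliver and Smith~\cite[Definition~1.8 and Theorem~1.9]{LOS} prove the following. For $0<\eta<1$ there are $c,C>0$ such that, except for at most $\Delta^{\eta+o(1)}$ \emph{bad} fields with $|\Delta_{K'}|\leq\Delta$, every faithful irreducible character $\rho$ of $\Gal(K'/k)$ satisfies
\[
 \Bigl|\sum_{|q|\leq H}\rho(\operatorname{Frob}_q)\Bigr|\leq H\exp\bigl(-c\sqrt{\log H}\bigr)\qquad\text{for all }H\geq(\log|\Delta_{K'}|)^C.
\]
Here the sum is over unramified primes. We take $\eta=1/(3D)$. Then there are $O(Z^{1/2})$ bad fields with $|\fc|\leq Z$, and so
\begin{equation}\label{bad_eq}
 \sum_{K'\text{ bad},\ |\fc|\geq Z}\frac{p^{\omega(\fc)}}{|\fc|}\ll Z^{-1/3}.
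\end{equation}
Call $K'$ \emph{exceptional} if one of these character sums exceeds $H\exp(-(\log H)^{2/5})$ in absolute value for some $H\geq y$. For large $X$, an exceptional field with $|\fc|\leq X^2$ is bad. By the classical form of Chebotarev's theorem, a fixed field is not exceptional for large $X$. Call $P$ \emph{regular} if no exceptional field is unramified outside $P$; this property passes to subsets. By~\eqref{prob_eq}, \eqref{bad_eq} and dominated convergence,
\begin{equation}\label{regular_eq}
 \Sigma\cup\{q\mid\ff\}\text{ is regular with probability }1-o(1).
\end{equation}

\begin{lem}\label{cheb_lem}
Let $D=D_0\,p^{D_0}$. Let $P$ be regular with $|P|\ll\log\log X$, and let $L'\supset L$ be Galois over $k$, of degree at most $D_0$ and unramified outside $P$. In an interval with $H\leq X$, choose uniformly a marked prime outside $P$, and then a prime of $L'L_P$ above it. Then all admissible Frobenius pairs in $L'L_P$ have the same probability, up to a factor $1+O(1/\log X)$. Each of them arises from at least $H(\log X)^{-O(1)}$ marked primes.
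\end{lem}

\begin{proof}
By class field theory $[L_P:L]\leq p^{O(|P|)}$, so $\Gal(L'L_P/k)$ has order $(\log X)^{O(1)}$. On the elementary abelian normal subgroup $\Gal(L'L_P/L')$, an irreducible representation involves at most $D_0$ distinct characters. So it is faithful on a quotient of order at most $D$. By regularity, the sum of a non-trivial irreducible character over the interval is $O\bigl(H\exp(-(\log\log X)^{6/5})\bigr)$. By the prime ideal theorem, the interval contains $\gg H/(\log X)^2$ primes. The result follows from the orthogonality of characters.
\end{proof}

\section{The Galois module structure in families}\label{final_sec}

Fix a basic family $\cB$ with invariants $(\delta,\tw\delta)$.

\subsection{The first descent}

\begin{prop}\label{first_prop}
The law of $(\dim S_\chi^+,\dim S_\chi^-)$ on $\cB(X)$ tends to $\nu_\delta\times\nu_{\tw\delta}$.
\end{prop}

\begin{proof}
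Select all $n=n_1$ large prime factors of type $1$ and work in a cell. At a prime $q$ of type $1$, each space $H^1(F_q,E[p])^\pm$ is a hyperbolic plane. Its two isotropic lines are the unramified line and, by Lemma~\ref{mr_lem}, the line $\cL_q(\chi)^\pm$ for any $\chi$ ramified at $q$.

Let $S_l$ be the Selmer group with the conditions $\cL_v(\chi)$ on $P_l=P\cup\{q_1,\dots,q_l\}$ and the unramified conditions elsewhere. It depends only on the cell and on $q_1,\dots,q_l$, and $S_n=S_\chi$. Comparing with the $p$-Selmer group of $E/F$ gives $\dim S_0^\pm\leq2n_2+2n_0+O(1)$. So $n-\dim S_0^\pm\to\infty$ by Lemma~\ref{typical_lem}(iv).

Let $q=q_{l+1}$ and remove the condition at $q$ from $S_l^\pm$. By Poitou-Tate duality, the image of the resulting group in the hyperbolic plane is one of the two isotropic lines. Hence $\dim S_{l+1}^\pm$ is $\dim S_l^\pm+1$ if $S_l^\pm$ vanishes at $q$, and $\dim S_l^\pm-1$ otherwise.

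Let $x_1,\dots,x_s$ be a homogeneous basis of $S_l$, represented by cocycles on $G_k$ with values in $E[p]$ or $\tw E[p]$. Then $x_i$ vanishes at $q$ if and only if $x_i(\phi)$ lies in the image of $\phi-1$, which is a line. By Lemma~\ref{image_lem}, the map $x=(x_i)\colon G_L\to E[p]^s$ is surjective. For $g\in G_L$, the element $g'=\iota g\iota^{-1}g^{-1}$ of $G_L$ has $x(g')=-2x(g)$ and $\kappa(g')=0$ for all $\kappa\in U_P$. So replacing $\phi$ by $g'\phi$ preserves the conditions defining $\Omega_{l+1}$ and translates $x(\phi)$ arbitrarily.

If $P_l$ is regular, Lemma~\ref{cheb_lem} for $L_{P_l}$ now shows that the two dimensions make independent steps of the chain~\eqref{chain_eq}, up to an error $O(1/\log X)$. There are $O(\log\log X)$ steps. By~\eqref{regular_eq}, the process can therefore be coupled with two independent copies of the chain, outside an event of probability $o(1)$ on $\cB(X)$. We conclude by Lemma~\ref{chain_lem} and Lemma~\ref{mr_lem}(iv).
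\end{proof}

\subsection{The higher descents}

\begin{prop}\label{higher_prop}
Fix $N$ and $\bs\equiv(\delta,\tw\delta)\pmod2$. Among the $\chi\in\cB(X)$ with $\dim S_\chi^\pm=s^\pm$, the law of the pair $\dim V_N(\chi)^\pm$ tends to that of $\dim V_N(\Psi)^\pm$, where $\Psi$ is Haar distributed in $\Alt_\bs(\pi\OO)$.
\end{prop}

\begin{proof}
The condition on $S_\chi$ has positive limiting probability by Proposition~\ref{first_prop}. Fix $n$ and $J$. Let $D_0$ bound the degrees in Proposition~\ref{govern_prop} for $|I|\leq Nn$, and define regularity with the corresponding $D$.

Select the $J$ smallest large silent prime factors. The group $S_\chi$ is constant on each cell. Having drawn $\chi$, draw $\bq_l'\in\Omega_l$ independently and uniformly, and put $\psi_l=\psi_P(\bq_l,\bq_l')$. Then $\chi_\xi=\chi+\sum\xi_l\psi_l$ is the element of the cell obtained by exchanging $\bq_l$ for $\bq'_l$ whenever $\xi_l=1$. So every $\chi_\xi$ has the same law as $\chi$.

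Suppose that $\Sigma\cup\{q\mid\ff\}$ is regular. By Lemma~\ref{cheb_lem}, $q_l'$ equals a given prime $q$ with probability at most $(\log X)^{O(1)}/|q|$. Thus $q'_l\neq q_l$ for all $l$ with probability $1-o(1)$, and then we have a cube over $P$. If adding the $q_l'$ destroys regularity, there is a bad field with $|\fc|>y$ and $\fc\mid\ff\,q_1'\cdots q_J'$. Split $\fc$ into a divisor of $\ff$ and a divisor of $q_1'\cdots q'_J$. By~\eqref{prob_eq} and~\eqref{bad_eq}, this event has probability at most $(\log X)^{O(J)}y^{-1/3}=o(1)$.

Now reveal $\chi$, and then $\bq_1',\dots,\bq_J'$ in turn. At step $l$, test whether $\psi_l$ performs the first outstanding task in the construction of an $(N,n)$-rich cube. Let $P'$ consist of $\Sigma$, the prime factors of $\ff$ and $q_1',\dots,q_{l-1}'$. The set of Frobenius pairs defining $\Omega_l$ is stable under $\phi\mapsto\phi c$ for $c\in\cN'$. If $P'$ is regular, Proposition~\ref{govern_prop} and Lemma~\ref{cheb_lem} therefore show that $\Theta_I(\psi_l)$ is asymptotically uniform among the odd matrices, whatever was revealed before. So the test succeeds with conditional probability at least some $c_0>0$ depending only on $p$, $s$, $N$ and $n$.

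The number of tasks does not depend on $J$. Hence the upper limit, as $X\to\infty$, of the probability that we do not obtain an $(N,n)$-rich cube tends to $0$ as $J\to\infty$. The law of $\dim V_N(\chi)^\pm$ is that of $\dim V_N(\chi_\xi)^\pm$ for uniform $\xi$. The result follows from~\eqref{vertex_eq} and Proposition~\ref{rich_prop} by letting first $X$, then $J$ and then $n$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Enlarge $\Sigma$ so that it contains the places at which completions are prescribed. The characters of the fields in the family, and those of all dihedral extensions, then form finite unions of basic families, apart from $\chi=0$. By Lemma~\ref{count_lem}, the number of characters with $|\Delta_K|\leq X$ in each basic family is asymptotic to a positive constant times $X^{1/(2p-2)}(\log X)^{\alpha-1}$. So the family has positive density, and it suffices to treat one basic family.

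By Propositions~\ref{first_prop} and~\ref{higher_prop}, the limiting law of $\dim V_N(\chi)^\pm$ is that of $\dim V_N(\Psi)^\pm$ in the model of Proposition~\ref{model_prop}. In the model, $V_N(\Psi)=V(\Psi)$ with probability tending to $1$ as $N\to\infty$. If $V_N(\chi)=0$, then $V_\chi=0$. If $\delta\neq\tw\delta$ and $V_N(\chi)$ is a line, then $V_\chi=V_N(\chi)$ by Lemma~\ref{mr_lem}(iv). Hence $\dim V_\chi^\pm$ has the limiting law found in Proposition~\ref{model_prop}.

By Lemma~\ref{typical_lem}(v), almost all $\chi$ have $V_\chi\cap W=0$. For these, Proposition~\ref{structure_prop} gives $M_0$, $M_0\oplus A$ or $M_0\oplus\tw A$ according as $V_\chi$ is zero, a line of sign $+$ or a line of sign $-$.
\end{proof}

Assumption~\ref{sha_assu} was used only in Section~\ref{descent_sec}, to identify $p$-adic Selmer groups and their ranks with Mordell-Weil groups and their ranks. This justifies the unconditional statement in the introduction.

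\begin{proof}[Proof of Theorem~\ref{twins_thm}]
Enlarge $\Sigma$ as before. By Proposition~\ref{first_prop} and Lemma~\ref{typical_lem}(v), the family contains a character $\chi_0$ whose group $S$ has eigenspaces of dimensions $1$ and $2$, in some order, and satisfies $S\cap W=0$. Number the basis so that $\eps_1=\eps_2\neq\eps_3$. Let $P$ consist of $\Sigma$ and the ramified primes of $\chi_0$.

We perform the tasks for a $(3,n)$-rich cube one after the other. Suppose that $\bq_j$, $\bq_j'$ and $\psi_j$ have been chosen for $j<l$, and let $P_l$ be the union of $P$ and these primes. Choose $\bq_l$ outside $P_l$ with a Frobenius pair $(\phi,t)$ such that $\phi=\iota$ on $L_{P_l}$. Apply Proposition~\ref{govern_prop} with $P'=P_l\cup\{q_l\}$. By Chebotarev's theorem, there is $\bq_l'$ outside $P'$, with Frobenius pair $(\phi c,t)$ in $L'L_{P'}$ for a suitable $c\in\cN'$, such that $\psi_l=\psi_P(\bq_l,\bq_l')$ performs the task. As $c$ fixes $L_{P_l}$, the two primes have the same $P_l$-symbol, so $\psi_l$ is trivial on $P_l$. As $\iota$ fixes $F^{\mathrm{ab}}$, the classes $\chi_0$ and $\psi_j$ with $j<l$ are trivial at $q_l$ and $q_l'$.

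Consider the cube with base point $\chi=\chi_0+\sum_l\psi_l$. It is $(3,n)$-rich, since richness depends on the base point only through its restrictions to $P$. A vertex $\chi_\xi$ agrees with $\chi_0$ on $P$, and with $(1+\xi_l)\psi_l$ at $q_l$ and $q'_l$. Since $1+\xi_l\neq0$ in $\FF_p$, all vertices cut out fields in the family with the same ramified places, the same completions there and on $P$, and the same group $S$.

For large $n$, Proposition~\ref{rich_prop} shows that $\Psi(\xi)$ takes every value in $\Alt_\bs(\pi\OO/\pi^3)$. If the only non-zero entry above the diagonal is $\Psi_{12}=\pi^2$, then $V_3$ is spanned by $e_3$. If it is $\Psi_{13}=\pi$, then $V_3$ is spanned by $e_2$. In both cases $V_{\chi_\xi}=V_3(\chi_\xi)$ by Lemma~\ref{mr_lem}(iv). The two lines have opposite signs, so Proposition~\ref{structure_prop} gives the two modules. There are infinitely many choices for $q_1$.
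\end{proof}

If $\chi$ is trivial on $\Sigma$, then $\dim D_v=\dim\tw D_v$ for all $v$, and so $\delta+\tw\delta\equiv r+\tw r$. Hence families with $\delta\neq\tw\delta$ exist whenever $r+\tw r$ is odd.

\subsection{An example}

Let $E$ be the curve $y^2+y=x^3-x$ of conductor $37$ and let $F=\QQ(\sqrt{-7})$. Its Galois representation modulo $p$ is surjective for every $p$, and $r=1$, $\tw r=0$. Consider the dihedral extensions in which the primes of $F$ above $7$, $37$ and $p$ split. Let $d$ be the sum of $\dim E(\FF_q)[p]$ over the rational primes $q$ below those ramified in $K/F$. Then $(\delta,\tw\delta)=(1+d,d)$.

For almost all of these fields $E(K)$ has rank $p$. The module is almost never $B$, which is the answer in the unramified situation of~\cite{VW}. Among the fields with even $d$, it is $\ZZ_p\oplus A$ with density $1-\vartheta_p$ and $\ZZ_p\oplus\tw A$ with density $\vartheta_p$. For odd $d$ the two densities are exchanged. Numerically, $\vartheta_3=0.3210\ldots$ and $\vartheta_5=0.1984\ldots$.

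\begin{thebibliography}{99}

\bibitem{BM} A.~Bartel and A.~Morgan, \emph{Hasse principle in twist families and distributions of $2$-Selmer groups}, arXiv:2508.14026.

\bibitem{BKLPR} M.~Bhargava, D.~Kane, H.~Lenstra, B.~Poonen and E.~Rains, \emph{Modeling the distribution of ranks, Selmer groups, and Shafarevich-Tate groups of elliptic curves}, Camb. J. Math. \textbf{3} (2015), 275--321.

\bibitem{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift~I, Birkh\"auser, 1990, 333--400.

\bibitem{BMW} D.~Burns, D.~Macias Castillo and C.~Wuthrich, \emph{On the Galois structure of Selmer groups}, Int. Math. Res. Not. (2015), 11909--11933.

\bibitem{Coleman} M.~D.~Coleman, \emph{The Hooley-Huxley contour method for problems in number fields III: Frobenian functions}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 65--76.

\bibitem{Howard} B.~Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.

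\bibitem{KP} D.~Keliher and S.~W.~Park, \emph{Rank growth of elliptic curves over $S_3$ extensions with fixed quadratic resolvents}, arXiv:2502.05705.

\bibitem{KMR} Z.~Klagsbrun, B.~Mazur and K.~Rubin, \emph{A Markov model for Selmer ranks in families of twists}, Compos. Math. \textbf{150} (2014), 1077--1106.

\bibitem{LOS} R.~J.~Lemke Oliver and A.~Smith, \emph{Faithful Artin induction and the Chebotarev density theorem}, arXiv:2405.08383.

\bibitem{MR05} B.~Mazur and K.~Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005), 504--546.

\bibitem{MR07} B.~Mazur and K.~Rubin, \emph{Finding large Selmer rank via an arithmetic theory of local constants}, Ann. of Math. \textbf{166} (2007), 579--612.

\bibitem{Morgan} A.~Morgan, \emph{Hasse principle for Kummer varieties in the case of generic $2$-torsion}, arXiv:2309.02374.

\bibitem{MSk} A.~Morgan and A.~N.~Skorobogatov, \emph{Hasse principle for intersections of two quadrics via Kummer surfaces}, arXiv:2407.16459.

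\bibitem{MS} A.~Morgan and A.~Smith, \emph{The Cassels-Tate pairing for finite Galois modules}, arXiv:2103.08530.

\bibitem{Serre} J.-P.~Serre, \emph{Divisibilit\'e de certaines fonctions arithm\'etiques}, Enseign. Math. \textbf{22} (1976), 227--260.

\bibitem{Smith} A.~Smith, \emph{The distribution of $\ell^\infty$-Selmer groups in degree $\ell$ twist families I, II}, arXiv:2207.05674 and arXiv:2207.05143.

\bibitem{SD} P.~Swinnerton-Dyer, \emph{The effect of twisting on the $2$-Selmer group}, Math. Proc. Cambridge Philos. Soc. \textbf{145} (2008), 513--526.

\bibitem{cubic} \emph{Tate-Shafarevich groups in cyclic cubic extensions of equal discriminant}, arXiv:2612.32072.

\bibitem{VW} T.~Vavasour and C.~Wuthrich, \emph{Mordell-Weil groups as Galois modules}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
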